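# A short proof of Yuzvinsky's three families of sums-of-squares identities

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1984 Yuzvinsky proposed three infinite families of sums-of-squares identities. Lam and Smith established two of them. Hu, Huang and Zhang proved all three, using three different nonassociative algebras. We give a single explicit formula with integer coefficients for all three families. Its proof takes one page and rests on two facts about the exterior algebra: wedge product plus contraction multiplies norms, and $z\wedge z=0$ for a vector $z$.

## 1. Introduction

Call a triple $[r,s,N]$ *admissible* if there is an identity
$$
(a_1^2+\dots+a_r^2)(b_1^2+\dots+b_s^2)=c_1^2+\dots+c_N^2
$$
in which each $c_k$ is a bilinear form in $a$ and $b$ with integer coefficients. Such an identity holds over every commutative ring.

By the Hurwitz–Radon theorem, $[r,2^n,2^n]$ is admissible exactly when $r\le\rho(2^n)$, where $\rho(2^{4a+b})=8a+2^b$ for $0\le b\le3$ (see [S1]). Thus $r=2n+2$ is possible only for $n\equiv3\pmod4$. For the other three residues, Yuzvinsky [Y] proposed the triples
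$$
[\,2n+2,\ 2^n-\varphi(n),\ 2^n\,],\qquad
\varphi(n)=\begin{cases}
\binom{n}{n/2},& n\equiv0\pmod4,\\[2pt]
2\binom{n-1}{(n-1)/2},& n\equiv1\pmod4,\\[2pt]
4\binom{n-2}{(n-2)/2},& n\equiv2\pmod4,
\end{cases}
$$
where $n\ge4$. These are the cases $n-p=0,1,2$ of the following statement.

**Theorem 1.** *Let $p$ be a positive multiple of $4$ and let $n\ge p$. Then*
$$
\Big[\,2n+2,\ \ 2^n-2^{n-p}\binom{p}{p/2},\ \ 2^n\,\Big]
$$
*is admissible.*

### Previous proofs

As recounted in [HHZ], Yuzvinsky's argument contained errors and gaps. Lam and Smith [LS] repaired it for the first two families and showed that his method fails for the third.

Hu, Huang and Zhang [HHZ, Theorems 3–5] proved all three families, and theirs is the only earlier proof of the third that I know. They treat the three residues in three twisted group algebras: $\mathbb P_n(4)$, the higher octonions $\mathbb O_n$ of [MO], and $\mathbb P_n(n)$. In each case they start from a Hurwitz–Radon identity, adjoin one or two variables, and perturb the twisting function. They then solve the resulting system of sign equations on a subset of $\mathbb Z_2^n$.

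The later doubling constructions [ZH, S2] turn $[r,s,N]$ into $[r+1,2s,2N]$ and $[r+2,4s,4N]$. Deducing the second and third families from the first would require $r+2$ and $r+4$ instead.

### What is new

The three families are known. The contribution here is formula (3) below and its proof. The proof treats all three families at once. It uses no nonassociative algebra, no previously constructed Hurwitz–Radon identity, no sign equations and no induction.

The idea is to truncate the usual Clifford multiplication on a complex exterior algebra. This gives an identity with too many squares. A Plücker-type relation then halves the number of squares needed in the top layer.

Section 2 is the complete proof. Section 3 gives an example and checks that the formula is a monomial pairing in Yuzvinsky's sense. Section 4 is a supplement with short proofs of the other principal results of [HHZ], namely their Theorems 1, 6 and 7.

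## 2. Proof of Theorem 1

Let $\Lambda$ be the exterior algebra of $\mathbb C^m$ with its standard Hermitian inner product: different degrees are orthogonal, and
$$\langle u_1\wedge\dots\wedge u_d,\ v_1\wedge\dots\wedge v_d\rangle=\det\big(\langle u_j,v_k\rangle\big).$$
For any orthonormal basis $e_1,\dots,e_m$ of $\mathbb C^m$, the increasing wedge products $e_K$, $K\subseteq\{1,\dots,m\}$, form an orthonormal basis of $\Lambda$.

For $z\in\mathbb C^m$ and $y\in\Lambda$, put $E_zy=z\wedge y$ and
$$z\cdot y=E_zy+E_z^*y,$$
where $E_z^*$ is the adjoint of $E_z$. In coordinates, with $\sigma(j,K)=(-1)^{\#\{k\in K\,:\,k<j\}}$,
$$
z\cdot e_K=\sum_{j\notin K}\sigma(j,K)\,z_j\,e_{K\cup\{j\}}+\sum_{j\in K}\sigma(j,K)\,\bar z_j\,e_{K\setminus\{j\}}. \tag{1}
$$
This is the classical Clifford multiplication (see [ABS]). It satisfies
$$
\|z\cdot y\|=\|z\|\,\|y\|. \tag{2}
$$
To see this, choose an orthonormal basis with $z=\|z\|e_1$. By (1), multiplication by $e_1$ permutes the vectors $e_K$, so it preserves norms.

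**The formula.** Take $m=n+1$ and use the standard basis. Let
$$P=\{1,\dots,p\},\qquad Q=\{p+1,\dots,n+1\}.$$
Below, $I$ denotes a subset of $P$ and $J$ a subset of $Q$. Write $w_{I,J}$ for the coefficient of $e_I\wedge e_J$ in $w\in\Lambda$. Put $I'=P\setminus I$, and define $\varepsilon_I=\pm1$ by $e_I\wedge e_{I'}=\varepsilon_Ie_P$. Let
$$
Y=\operatorname{span}_{\mathbb C}\{\,e_I\wedge e_J:\ |I|<p/2,\ \ |I|+|J|\text{ even}\,\}.
$$
There are $\frac12\big(2^p-\binom p{p/2}\big)$ choices of $I$. Since $Q$ is nonempty, each allows $2^{n-p}$ choices of $J$. Hence
$$
\dim_{\mathbb R}\mathbb C^{n+1}=2n+2,\qquad \dim_{\mathbb R}Y=2^n-2^{n-p}\binom p{p/2}.
$$
For $z\in\mathbb C^{n+1}$ and $y\in Y$, put $w=z\cdot y$ and
$$
\boxed{\,c_{I,J}=\operatorname{Re}w_{I,J}+\varepsilon_I\operatorname{Im}w_{I',J}\qquad(|I|+|J|\text{ odd}).\,} \tag{3}
$$
By (1), these are $2^n$ bilinear forms with integer coefficients in the real and imaginary parts of the coordinates of $z$ and $y$. By (2), it remains to show that $\sum c_{I,J}^2=\|w\|^2$.

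**The verification.** Each term of (1) adds or removes one index. So $w_{I,J}=0$ unless $|I|+|J|$ is odd and $|I|\le p/2$. In particular, $w_{I,J}$ and $w_{I',J}$ can both be nonzero only when $|I|=p/2$. Since $p$ is even, the map $(I,J)\mapsto(I',J)$ permutes the pairs with $|I|+|J|$ odd. Expanding the squares therefore gives
$$
\sum c_{I,J}^2=\|w\|^2+2\sum_JS_J,\qquad
S_J=\sum_{|I|=p/2}\varepsilon_I\,(\operatorname{Re}w_{I,J})(\operatorname{Im}w_{I',J}).
$$

Fix $J$ and let $u=\sum_{|I|=p/2}w_{I,J}\,e_I$. Every term of $y$ has $|I|<p/2$, so a term of $w$ with $|I|=p/2$ can arise only by adding an index from $P$. Thus
$$
u=\Big(\sum_{j\in P}z_je_j\Big)\wedge\Big(\sum_{|I|=p/2-1}y_{I,J}\,e_I\Big).
$$
The first factor is a vector, so $u\wedge u=0$.

Write $u=\alpha+i\beta$, where $\alpha$ and $\beta$ have real coefficients. They commute, because their degree $p/2$ is even. Hence
$$
0=\operatorname{Im}(u\wedge u)=2\,\alpha\wedge\beta=2S_J\,e_P .
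$$
So every $S_J$ vanishes, and $\sum c_{I,J}^2=\|w\|^2=\|z\|^2\|y\|^2$. ∎

## 3. Two remarks on the formula

**The smallest case.** For $n=p=4$, write $y=y_0+\sum_{j=1}^4y_j\,e_j\wedge e_5$ and $u_{jk}=z_jy_k-z_ky_j$. Then (2) reads
$$
\|z\|^2\|y\|^2=\Big|z_5y_0+\sum_{j=1}^4\bar z_jy_j\Big|^2+\sum_{j=1}^4|z_jy_0-\bar z_5y_j|^2+\sum_{1\le j<k\le4}|u_{jk}|^2 .
$$
This has size $[10,10,22]$. By the Plücker relation $u_{12}u_{34}-u_{13}u_{24}+u_{14}u_{23}=0$, the last sum equals
$$
|u_{12}+i\bar u_{34}|^2+|u_{13}-i\bar u_{24}|^2+|u_{14}+i\bar u_{23}|^2 .
$$
Twelve real squares have become six, which gives $[10,10,16]$. With $p=4$ and $n=5,6$, formula (3) gives $[12,20,32]$ and $[14,40,64]$.

**The formula is a monomial pairing.** The identities in [HHZ] have the special form
$$c_t=\sum_{x\in A,\ x'\in B,\ x+x'=t}\pm\, a_xb_{x'}\qquad(A,B\subseteq\mathbb Z_2^n).$$
So does ours. Add sets by symmetric difference. In each of $z$, $y$ and $w$, label the real part of the coefficient of $e_K$ by $K$, and its imaginary part by $K+P$. By (1), labels add under multiplication. Both terms of (3) have label $I\cup J$.

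Deleting the element $n+1$ is additive. It identifies the even subsets of $\{1,\dots,n+1\}$ with $\mathbb Z_2^n$, and likewise the odd subsets. We obtain the form above with
$$
A=\{\varnothing,\{1\},\dots,\{n\}\}+\{\varnothing,P\},\qquad B=\{x:\ |x\cap P|\ne p/2\}.
$$
For $n=p$ these are the sets used in [HHZ, §4.3], which suggested the choice of $Y$.

## 4. Supplement: the other principal results of [HHZ]

### 4.1. The further families of triples

These follow from (2) by restricting to coordinate subspaces, a device also used in [LMO, HHZ]. Let $\mathcal B$ be a nonempty family of subsets of $\{1,\dots,m\}$. Let $\partial\mathcal B$ consist of the sets obtained from a member of $\mathcal B$ by adding or removing one element. Taking $y\in\operatorname{span}_{\mathbb C}\{e_K:K\in\mathcal B\}$ in (2) shows that
$$
[\,2m,\ 2|\mathcal B|,\ 2|\partial\mathcal B|\,]\quad\text{is admissible.} \tag{4}
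$$

**Proposition 2.** *For $0\le k<q\le n$, the following triple is admissible:*
$$
\Big[\,2n+2,\ \ 2^{n-q+1}\sum_{j=0}^k\binom qj,\ \ 2^{n-q+1}\sum_{j=0}^{k+1}\binom qj\,\Big].
$$

*Proof.* Take $m=n+1$. Let $\mathcal B$ consist of the even sets having at most $k$ elements in $\{1,\dots,q\}$. Every member of $\partial\mathcal B$ is an odd set having at most $k+1$ elements there. Each subset of $\{1,\dots,q\}$ extends in $2^{n-q}$ ways to a set of either parity. Apply (4). ∎

The cases $q=n$ and $q=n-1$ contain [HHZ, Theorem 7]. No congruence condition on $n$ is needed.

**Proposition 3.** *Let $1\le l<k\le m$ and $\gamma=\binom{k-1}2+l$. Then*
$$
\Big[\,2m,\ \ 2(\gamma+1+d),\ \ 2(\gamma+1)m-4\binom k3-2kl\,\Big]
$$
*is admissible, where*
$$
d=\begin{cases}0,&k\le m-2,\\ l,&k=m-1,\ l\le m-3,\\ l+1,&k=m-1,\ l=m-2,\\ m-1-l,&k=m.\end{cases}
$$

*Proof.* As in [LMO, HHZ], let $\Gamma$ consist of all pairs in $\{1,\dots,k-1\}$ and the pairs $\{a,k\}$ with $a\le l$. Then $|\Gamma|=\gamma$. Put $\mathcal B=\Gamma\cup\{\varnothing\}$.

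A set $\{a<b<c\}$ contains a member of $\Gamma$ exactly when $\{a,b\}\in\Gamma$. Counting these sets and the $m$ singletons gives
$$
|\partial\mathcal B|=m+\sum_{\{a<b\}\in\Gamma}(m-b)=(\gamma+1)m-2\binom k3-kl .
$$

A further pair can be added to $\mathcal B$ without changing $\partial\mathcal B$ if every 3-set containing it contains a member of $\Gamma$. For $k=m-1$, this holds for $\{a,m\}$ with $a\le l$, and also for $\{m-1,m\}$ if $l=m-2$. For $k=m$, it holds for all $m-1-l$ missing pairs. Add these $d$ pairs and apply (4). ∎

This contains [HHZ, Theorem 6]: take $m=n$ for $n\equiv1,2\pmod4$, and $m=n+1$ for $n\equiv0,3\pmod4$.

### 4.2. The uniform Hurwitz–Radon formula

Identify a vector in $\mathbb Z_2^n$ with its support. The twisting function of the algebra $\mathbb P_n(4)$ of [HHZ] is, modulo 2,
$$
f(x,t)=\sum_{j\le k}x_jt_k+g(x,t),\qquad
g(x,t)=\sum_{l\in t}\left[\binom{|x\setminus\{l\}|}{2}+\binom{|x\setminus\{l\}|}{3}\right].
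$$

Cut the $n$ coordinates, starting from the right, into one block of length 3 followed by blocks of length 4. The last block formed may be incomplete. Let $H$ consist of all subsets of the first block and all odd subsets of each other block. For $n=4a+b$ with $0\le b\le3$, this gives $|H|=8a+2^b=\rho(2^n)$.

Read as binary numbers, the elements of $H$ are the numbers below $2^n$ among
$$0,1,\dots,7\qquad\text{and}\qquad16^j\cdot\{8,16,32,56,64,88,104,112\}\quad(j\ge0).$$
So $H$ is the set defined in [HHZ, §3.2].

**Theorem 4** ([HHZ, Theorem 1 and Corollary 3.2]). *For every $n\ge1$,*
$$
\Big(\sum_{x\in H}a_x^2\Big)\Big(\sum_{t\in\mathbb Z_2^n}b_t^2\Big)
=\sum_{t\in\mathbb Z_2^n}\Big(\sum_{x\in H}(-1)^{f(x,x+t)}a_xb_{x+t}\Big)^2 .
$$

*Proof.* As in [LMO], consider the signed permutation matrices $L_xv_t=(-1)^{f(x,t)}v_{x+t}$ on the real space with orthonormal basis $(v_t)_{t\in\mathbb Z_2^n}$. We have $L_0=1$. Since $f$ is linear in its second argument,
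$$
L_x^2=(-1)^{f(x,x)},\qquad L_xL_t=(-1)^{f(x,t)+f(t,x)}L_tL_x .
$$
It suffices to show that both exponents are odd for distinct nonzero $x,t\in H$. These $L_x$ are then skew-symmetric and anticommute. So $L=\sum_{x\in H}a_xL_x$ satisfies $L^{\mathsf T}L=\sum a_x^2$, which is the claimed identity.

Nonzero elements of $H$ have size 1, 2 or 3. For $0\le d\le3$, the number $\binom d2+\binom d3$ is odd only when $d=2$. With $\nu=|x\cap t|$, it follows that modulo 2
$$
g(x,t)\equiv 0,\quad |t|+\nu,\quad \nu\qquad\text{for }|x|=1,2,3\text{ respectively.}
$$
Thus $f(x,x)\equiv\binom{|x|+1}2+g(x,x)$ is odd for each of the three sizes. Also
$$f(x,t)+f(t,x)\equiv|x||t|+\nu+g(x,t)+g(t,x),$$
which gives the following table.

| sizes of $x,t$ | 1, 1 | 1, 2 | 1, 3 | 2, 2 | 2, 3 | 3, 3 |
|---|---|---|---|---|---|---|
| $f(x,t)+f(t,x)$ mod 2 | $1+\nu$ | $1$ | $1$ | $\nu$ | $1+\nu$ | $1+\nu$ |
| possible $\nu$ for $x\ne t$ in $H$ | 0 | 0, 1 | 0, 1 | 1 | 0, 2 | 0, 2 |

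The last row holds because different blocks are disjoint, each block has at most four elements, and all 2-sets of $H$ lie in the first block. The exponent is odd in every column. ∎
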